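\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathbf{O}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\Rc}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Adaptation in a heterogeneous environment:\\ when a third host always helps, and when it never does}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a phenotypically structured population subject to mutation, selection and migration between $H$ hosts, each with its own phenotypic optimum. Its persistence is governed by a principal eigenvalue $\lambda_H$. Alfaro, Hamel, Patout and Roques characterised the positions of a third optimum for which $\lambda_3<\lambda_2$ (the \emph{springboard} effect) in the limits of small and large migration. We determine exactly the positions for which this effect occurs for all migration, mutation and selection parameters, and those for which it occurs for none. Let $2\beta$ be the distance between the first two optima, and $d_1,d_2$ their distances to the third. The effect always occurs if and only if $d_1^2+d_2^2\le5\beta^2$ and $d_1^{-2}+d_2^{-2}\ge\beta^{-2}$. It never occurs if and only if $\min(d_1,d_2)\ge2\beta$. For fixed parameters, the springboard region is star-shaped about the midpoint of the first two optima. This disproves the conjecture that a host in the middle can be detrimental. The proofs combine a Riccati equation for two hosts, Gaussian test functions for three, and the monotonicity and concavity of $\lambda_H$ in the squared distances between the optima, which we prove for every $H$.
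\end{abstract}

\section{Introduction}

Whether a new host species helps or hinders a pathogen depends on how it differs from the hosts already present. This question was studied by Alfaro, Hamel, Patout and Roques \cite{AHPR}, following the two-host analysis of Hamel, Lavigne and Roques \cite{HLR}, by means of the system
\begin{equation}\label{sys}
\partial_tu_i=\frac{\mu^2}{2}\Delta u_i+\Big(r_i(\x)-\int_{\R^n}u_i(t,\y)\,\md\y\Big)u_i+\delta\Big(\sum_{k\ne i}\frac{u_k}{H-1}-u_i\Big),\qquad1\le i\le H.
\end{equation}
Here $u_i(t,\x)$ is the density of the phenotype $\x\in\R^n$ in host $i$, and
\[
r_i(\x)=r_{\max}-\frac\alpha2\|\x-\opt_i\|^2
\]
is its fitness, which is maximal at the optimum $\opt_i$. The positive parameters $\mu$, $\alpha$ and $\delta$ measure mutation, selection and migration.

Let $\lambda_H$ be the principal eigenvalue of the linearisation of \eqref{sys} at zero. For nontrivial compactly supported nonnegative data, the population persists if $\lambda_H<0$ and dies out if $\lambda_H>0$ \cite[Proposition~2.2]{AHPR}. The central question of \cite{AHPR} is to describe, for
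\begin{equation}\label{O12}
\opt_1=(-\beta,0,\dots,0),\qquad\opt_2=(\beta,0,\dots,0),\qquad\beta>0,
\end{equation}
the \emph{springboard region}
\[
\Lambda=\Lambda(\delta,\alpha,\mu):=\{\opt_3\in\R^n:\ \lambda_3(\opt_1,\opt_2,\opt_3)<\lambda_2(\opt_1,\opt_2)\}.
\]
When $\opt_3\in\Lambda$, there is an interval of values of $r_{\max}$ for which the third host turns extinction into persistence.

In \cite[Propositions~4.1 and~4.3]{AHPR}, this region is identified in the limits $\delta\to+\infty$ and $\delta\to0$. The first limit is the ball of radius $\sqrt{3/2}\,\beta$ centred at the origin $\Oc$. For a general $\delta$, it is shown there that $\Lambda$ is bounded, contains some neighbourhoods of $\opt_1$ and $\opt_2$, and excludes the equilateral configurations. These neighbourhoods, and the bound, depend on the parameters. The simulations in \cite[Section~4.3]{AHPR} suggested that $\Lambda$ can be disconnected, and led to the conjecture that $\Oc\notin\Lambda$ for some large $\beta$ and small $\delta$. We know of no later progress on these questions.

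In this work we compute the intersection and the union of the sets $\Lambda(\delta,\alpha,\mu)$ over all parameters. These are the optimal inner and outer bounds for $\Lambda$ in terms of the positions of the optima alone. It follows that $\Lambda$ is always connected and that the conjecture is false.

Several of our tools come from quantum physics, where the linear operator for $H=2$ is known as the Rabi Hamiltonian. Eliminating a harmonic oscillator to obtain a pair interaction along paths goes back to Feynman \cite{Fey}; see \cite{HH} for path integrals in the Rabi model. The first order system behind our Riccati equation is the classical Bargmann representation of that model \cite{XZBL}. Partially displaced Gaussians were used as test functions by Silbey and Harris \cite{SH}. Our contribution is the comparison of two and three hosts, which must be uniform in the parameters and sharp in two different limits.

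Section~\ref{s:dist} deals with the dependence of $\lambda_H$ on the optima, and Section~\ref{s:third} with the effect of a third host. A discussion follows in Section~\ref{s:disc}. The proofs are given in Section~\ref{s:proofs}.

\section{Effect of the distances between the optima}\label{s:dist}

\subsection{The principal eigenvalue}

We recall some facts from \cite[Sections~2 and~3]{AHPR}. For one host, $\lambda_1=\mu n\sqrt\alpha/2-r_{\max}$. For $H\ge2$,
\begin{equation}\label{ray}
\lambda_H=\min\bigg\{\sum_i\int_{\R^n}\Big(\frac{\mu^2}2\|\nabla\psi_i\|^2-r_i\psi_i^2\Big)+\delta-\frac{2\delta}{H-1}\sum_{i<j}\int_{\R^n}\psi_i\psi_j\bigg\},
\end{equation}
where $\psi_i\in H^1(\R^n)$, $\|\x\|\psi_i\in L^2(\R^n)$ and $\sum_i\int\psi_i^2=1$. The minimiser is unique up to sign, and can be taken positive. The eigenvalue $\lambda_H$ is continuous in the optima, and $\lambda_H>\lambda_1$ unless they all coincide.

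\subsection{Monotonicity and concavity}

We set
\[
E_H:=\lambda_H-\lambda_1,\qquad D_{ij}:=\|\opt_i-\opt_j\|^2.
\]

\begin{proposition}[Dependence on the squared distances]\label{p:dist}
Fix $H\ge2$ and $\delta,\alpha,\mu>0$. Then $E_H$ depends only on the matrix $D=(D_{ij})$, and not on the dimension $n$. It is nondecreasing and concave in $D$. More precisely, if three configurations satisfy $D\ge\theta D'+(1-\theta)D''$ entrywise for some $\theta\in[0,1]$, then
\[
E_H(D)\ge\theta E_H(D')+(1-\theta)E_H(D'').
\]
\end{proposition}

Monotonicity was known for $H=2$ \cite[Proposition~4]{HLR}, and for the projection of a third optimum on the line through the other two \cite[Proposition~4.8]{AHPR}.

\section{Effect of a third host}\label{s:third}

\subsection{Always, never, or sometimes}

Assume \eqref{O12} and write $d_j:=\|\opt_3-\opt_j\|$ for $j=1,2$. With the convention $1/0=+\infty$, define
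\begin{align*}
\Lambda_-&:=\Big\{\opt_3\in\R^n:\ d_1^2+d_2^2\le5\beta^2\ \text{ and }\ \frac1{d_1^2}+\frac1{d_2^2}\ge\frac1{\beta^2}\Big\},\\
\Lambda_+&:=\{\opt_3\in\R^n:\ \min(d_1,d_2)<2\beta\}.
\end{align*}

\begin{theorem}[Classification of the third hosts]\label{t:main}
Let $n\ge1$ and $\beta>0$.
\begin{enumerate}
\item[(i)] If $\opt_3\in\Lambda_-$, then $\lambda_3<\lambda_2$ for all $\delta,\alpha,\mu>0$.
\item[(ii)] If $\opt_3\notin\Lambda_+$, then $\lambda_3>\lambda_2$ for all $\delta,\alpha,\mu>0$.
\item[(iii)] If $\opt_3\in\Lambda_+\setminus\Lambda_-$, then each of these two strict inequalities holds for some choice of the parameters.
\end{enumerate}
In particular,
\[
\bigcap_{\delta,\alpha,\mu>0}\Lambda(\delta,\alpha,\mu)=\Lambda_-\qquad\text{and}\qquad\bigcup_{\delta,\alpha,\mu>0}\Lambda(\delta,\alpha,\mu)=\Lambda_+.
\]
\end{theorem}

For $n=1$, these sets are $[-\sqrt{3/2}\,\beta,\sqrt{3/2}\,\beta]$ and $(-3\beta,3\beta)$. In any dimension, $d_1^2+d_2^2=2\beta^2+2\|\opt_3\|^2$ and $d_1^{-2}+d_2^{-2}\ge4/(d_1^2+d_2^2)$. Hence $\Lambda_-$ contains the closed ball with diameter $[\opt_1,\opt_2]$. For $n\ge2$ it contains no larger ball centred at $\Oc$, as one sees by taking $d_1=d_2$.

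\subsection{The shape of the springboard region}

\begin{corollary}[Star-shapedness and best third optimum]\label{c:shape}
Fix $\delta,\alpha,\mu>0$. There is a continuous function $R:\mathbb S^{n-1}\to(\beta,3\beta)$ such that
\[
\Lambda=\{r\mathbf e:\ \mathbf e\in\mathbb S^{n-1},\ 0\le r<R(\mathbf e)\},
\]
and $\lambda_3=\lambda_2$ exactly on $\partial\Lambda$. In particular, $\Lambda$ contains $\Oc$ and is homeomorphic to a ball. Moreover, every minimiser of $\opt_3\mapsto\lambda_3$ lies in the segment $[\opt_1,\opt_2]$.
\end{corollary}

The last statement sharpens \cite[Corollary~4.9]{AHPR}, which provides a minimiser on the line $(\opt_1\opt_2)$.

\section{Discussion}\label{s:disc}

The two conditions defining $\Lambda_-$ come from two extreme regimes. Under fast migration the pathogen is a generalist, and $E_H$ is proportional to the variance of the optima. The condition $d_1^2+d_2^2\le5\beta^2$ says that the third host does not increase this variance. When migration is slow and mutation is much weaker still, the pathogen specialises on one host, and each of the other hosts contributes in inverse proportion to its squared distance from that host. This gives the second condition. Theorem~\ref{t:main}(i) shows that no intermediate regime creates a further obstruction.

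For $\opt_3$ in $\Lambda_-$ or outside $\Lambda_+$, the effect of diversification can thus be predicted without estimating any rate. For instance, an intermediate host always favours the pathogen, even though the midpoint need not be its best position \cite[Proposition~4.7]{AHPR}. The disconnected region seen in the simulations of \cite{AHPR} must therefore be a numerical artefact; Remark~\ref{r:num} gives a direct check at the midpoint. In $\Lambda_+\setminus\Lambda_-$ the answer does depend on the rates, and we have no closed formula for $R$. Our proofs use the quadratic form of the fitness in an essential way.

\section{Proofs of the main results}\label{s:proofs}

Section~\ref{ss:dist} contains the proof of Proposition~\ref{p:dist}. Theorem~\ref{t:main}(i), which is the main difficulty, is proved in Sections~\ref{ss:two}--\ref{ss:i}, and the remaining statements in Section~\ref{ss:rest}.

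We measure lengths in units of $\beta$ and rates in units of $\alpha\beta^2/2$ (for Proposition~\ref{p:dist}, any unit of length will do). This reduces the problem to $\beta=1$ and $\alpha=2$. The migration rate becomes $2\delta/(\alpha\beta^2)$, which we still call $\delta$. The diffusion coefficient becomes $\omega^2/4$, where, in the original parameters,
\[
\omega:=\frac{2\mu}{\sqrt\alpha\,\beta^2}.\qquad\text{We also set}\qquad\ell:=\frac2\omega,\qquad\eta_H:=1-\frac{E_H}\delta.
\]
Thus $\lambda_3<\lambda_2$ means $\eta_3>\eta_2$. Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\R^n)$, and let
\[
h_i:=-\frac{\omega^2}4\Delta+\|\x-\opt_i\|^2-\frac{n\omega}2,\qquad\text{so that}\qquad\langle\psi,h_i\psi\rangle=\int_{\R^n}\Big\|\frac\omega2\nabla\psi+(\x-\opt_i)\psi\Big\|^2.
\]
Formula \eqref{ray} becomes
\begin{equation}\label{eta}
\eta_H=\max\Big\{\frac2{H-1}\sum_{i<j}\langle\psi_i,\psi_j\rangle-\frac1\delta\sum_i\langle\psi_i,h_i\psi_i\rangle:\ \sum_i\langle\psi_i,\psi_i\rangle=1\Big\}.
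\end{equation}
Let $G_\z$ be the positive multiple of $e^{-\|\x-\z\|^2/\omega}$ with unit $L^2$ norm. Direct computations give
\begin{gather}
\langle G_\z,G_{\z'}\rangle=e^{-\|\z-\z'\|^2/(2\omega)},\qquad\frac\omega2\nabla G_\z+\x\,G_\z=\z\,G_\z,\label{G1}\\
h_iG_\z=\|\z-\opt_i\|^2G_\z+\omega(\z-\opt_i)\cdot\nabla_\z G_\z.\label{G2}
\end{gather}

\subsection{Proof of Proposition~\ref{p:dist}}\label{ss:dist}

Let $J$ be the $H\times H$ matrix with zero diagonal and all other entries equal to $1$. The self-adjoint operator $\mathcal H=\mathrm{diag}(h_i)-\frac\delta{H-1}J$ has lowest eigenvalue $E_H-\delta$, with a positive eigenvector. Therefore, with $\Psi=(G_{\opt_1},0,\dots,0)$,
\[
\delta-E_H=\lim_{T\to+\infty}\frac1T\ln Z_T,\qquad Z_T:=\langle\Psi,e^{-T\mathcal H}\Psi\rangle.
\]
By \eqref{G2}, if $\z'=\omega(\opt_i-\z)$, then
\[
e^{-th_i}G_{\z(0)}=\exp\Big(-\int_0^t\|\z(s)-\opt_i\|^2\md s\Big)G_{\z(t)}.
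\]
Expanding $e^{-T\mathcal H}$ in powers of the bounded operator $J$ by Duhamel's formula, we get
\[
Z_T=\sum_{k\ge0}\Big(\frac\delta{H-1}\Big)^k\sum_{i_0,\dots,i_k}\int_{0<t_1<\dots<t_k<T}e^{-\mathcal E(\sigma)}\,\md t_1\cdots\md t_k.
\]
Here $i_0=i_k=1$, consecutive indices are distinct, and $\sigma:\R\to\{1,\dots,H\}$ is the step function jumping from $i_{p-1}$ to $i_p$ at time $t_p$. Moreover $\mathcal E(\sigma)=\int_\R\|\z(t)-\opt_{\sigma(t)}\|^2\md t$, where $\z'=\omega(\opt_\sigma-\z)$ and $\z=\opt_1$ for $t\le0$. The part $t>T$ of this integral accounts for the last factor $\langle G_{\opt_1},G_{\z(T)}\rangle$.

The Fourier transform of $\z-\opt_\sigma$ is that of the compactly supported function $\opt_\sigma-\opt_1$, multiplied by $-\mathrm i\nu/(\omega+\mathrm i\nu)$. Since
\[
\frac{\nu^2}{\omega^2+\nu^2}=\frac\omega4\int_\R e^{-\omega|t|}\,|1-e^{\mathrm i\nu t}|^2\,\md t,
\]
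Plancherel's formula yields
\[
\mathcal E(\sigma)=\frac\omega4\iint_{\R^2}e^{-\omega|t-s|}D_{\sigma(t)\sigma(s)}\,\md s\,\md t.
\]
This is a linear function of $D$, with nonnegative coefficients independent of $n$. By H\"older's inequality, $Z_T(D)\le Z_T(D')^\theta Z_T(D'')^{1-\theta}$, and the proposition follows.\qed

\subsection{A Riccati equation for two hosts}\label{ss:two}

From now on, we write $\eta:=\eta_2$ and $L:=-\ln\eta$. We have $0<\eta<1$: test \eqref{eta} with $\psi_i=G_{\opt_i}/\sqrt2$, and recall that $\lambda_2>\lambda_1$. We call a pair $(A,B)\in\R^2$ \emph{admissible} if
\[
\delta A+\frac B\ell<1.
\]
In this subsection we show that certain pairs cannot be admissible. We shall then see that the inequality $\eta_3\le\eta$ would force them to be so.

For $v\in C^1([0,1])$ and $0\le z<1$, define
\[
\Rc[v](z):=\frac12\Big(\frac{e^{-v}-\eta}{1-z}+\frac{e^v-\eta}{1+z}\Big)=\frac{\cosh v-z\sinh v-\eta}{1-z^2}.
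\]
If $v(1)=L$, this function extends continuously to $z=1$, with
\begin{equation}\label{R1}
\Rc[v](1)=\frac{1-\eta^2}{4\eta}+\frac\eta2v'(1).
\end{equation}

\begin{lemma}[Comparison]\label{l:ric}
If $v\in C^1([0,1])$, $v(0)=0$ and $v(1)\ge L$, then
\[
\sup_{[0,1)}\Big(\delta\Rc[v]+\frac{v'}\ell\Big)\ge1.
\]
\end{lemma}

\begin{proof}
We may take $n=1$, and label the hosts by their optima $\pm1$. The positive principal eigenvector satisfies $(h_\pm+\delta\eta)\varphi_\pm=\delta\varphi_\mp$ and, by uniqueness, $\varphi_-(x)=\varphi_+(-x)$. By \eqref{G2}, the smooth positive functions $f_\pm(z):=\langle G_z,\varphi_\pm\rangle$ solve
\[
\omega(z\mp1)f_\pm'+\big((z\mp1)^2+\delta\eta\big)f_\pm=\delta f_\mp.
\]
Let $u:=\ln(f_+/f_-)$. Symmetry gives $u(0)=0$, and the equation for $f_+$ at $z=1$ gives $u(1)=L$. Subtracting the expressions of $f'_\pm/f_\pm$, we find $\delta\Rc[u]+u'/\ell=1$ in $[0,1]$.

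Suppose that the supremum is less than $1$. Then $u'>v'$ at every point of $[0,1]$ where $u=v$; at $z=1$ this follows from \eqref{R1}. Since $u(0)=v(0)$, we get $u>v$ in $(0,1]$, which contradicts $v(1)\ge L$.
\end{proof}

For $\chi\in(0,1)$, let $\gamma(\chi)$ be the positive solution of $\gamma/(e^\gamma-1)=\chi$. The function $x\mapsto x/(e^x-1)$ is convex and decreasing, hence so is its inverse $\chi\mapsto\gamma(\chi)$.

\begin{lemma}[Obstructions]\label{l:obs}
(a) The pair
\begin{equation}\label{pairL}
\Big(\frac{1-\eta^2}{4\eta}+\frac{\eta L}2,\ L\Big)
\end{equation}
is not admissible.

(b) Assume that $\kappa:=1-2\eta>0$, and let $\eta\kappa\le c<\kappa$. Then the pairs
\begin{equation}\label{pairs}
(A_0,B_0):=\big(1-\eta,\ 1+c+\kappa\,\gamma(c/\kappa)\big),\qquad(A_1,B_1):=\Big(\frac{1+\eta c}{4\eta},\ \frac{\eta+c}{2\eta}\Big)
\end{equation}
are not both admissible.
\end{lemma}

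\begin{proof}
(a) For $v=Lz$, the function $\Rc[v](z)=\eta\int_0^Le^y\cosh(yz)\,\md y$ is increasing in $[0,1]$. Apply \eqref{R1} and Lemma~\ref{l:ric}.

(b) Let $\chi=c/\kappa\in[\eta,1)$, $\gamma=\gamma(\chi)$ and $t=1-z$. Set
\[
V:=\frac{e^{\gamma t}-1}{e^\gamma-1},\qquad\rho:=2\eta(1-V)+V,\qquad W:=\eta(1-V)+V,\qquad v:=\ln\frac{1+z}\rho.
\]
Then $v=0$ at $z=0$ and $v=L$ at $z=1$. Both $V/t$ and $t/V$ are convex in $t$, so that
\[
V/t\le\chi+(1-\chi)t,\qquad t/V\le t+z/\chi.
\]
The second inequality gives $zV\ge\chi t(1-V)\ge\eta t(1-V)$. Since
\[
(1+z)W-\rho=V-tW=zV-\eta t(1-V),
\]
we obtain $\rho/(1+z)\le W$ and $tW\le V$. Hence
\[
\frac\rho{1+z}\,\frac Vt\le\chi W+(1-\chi)V=\eta\chi(1-V)+V.
\]
Using also $\md V/\md t=\chi+\gamma V$, we get
\begin{align*}
\rho\,\Rc[v]&=\frac12\Big(1+\kappa\,\frac\rho{1+z}\,\frac Vt\Big)\le2\eta(1-V)A_1+VA_0,\\
\rho\,v'&=\frac\rho{1+z}+c+\kappa\gamma V\le2\eta(1-V)B_1+VB_0.
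\end{align*}
Thus $\delta\Rc[v]+v'/\ell\le\max_{j=0,1}(\delta A_j+B_j/\ell)$, and Lemma~\ref{l:ric} concludes the proof.
\end{proof}

\begin{remark}\label{r:num}
The disconnected region in \cite{AHPR} corresponds to $(\delta,\alpha,\mu,\beta)=(0.01,1,\sqrt2,2)$, that is, to $\delta=0.005$ and $\ell=2\sqrt2$ in our units. For these values, \eqref{pairL} would be admissible if $\eta\ge0.1$. Hence $\eta_2<0.1$. For $\opt_3=\Oc$, the test function $(G_{\opt_1}/2,G_{\opt_2}/2,G_{\Oc}/\sqrt2)$ gives $\eta_3\ge e^{-\ell/4}/\sqrt2>0.34$.
\end{remark}

\subsection{Test functions for three hosts}\label{ss:three}

Write $D_j:=D_{j3}=d_j^2$, and recall that $D_{12}=4$. Throughout this subsection, we assume that
\begin{equation}\label{arc}
D_j=\frac1{w_j},\qquad w_1+w_2=1,\qquad m:=w_1w_2\in\Big[\frac15,\frac14\Big],
\end{equation}
and that
\begin{equation}\label{contra}
\eta_3\le\eta.
\end{equation}
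Note that $1/4<w_j<0.724$ and $D_1+D_2=1/m\in[4,5]$.

To a unit vector $a\in(0,+\infty)^3$ we associate
\[
s:=\sum_{i<j}a_ia_j,\qquad P:=\sum_{i<j}D_{ij}a_i^2a_j^2,\qquad K:=\frac14\sum_{i<j}D_{ij}a_ia_j.
\]
We also set $g(\tau):=\tau(1-\ln\tau)$ for $0<\tau\le1$.

\begin{lemma}[Admissible pairs]\label{l:adm}
A pair $(A,B)$ is admissible as soon as, for some $a$ and $\tau$,
\begin{equation}\label{test}
\max(PA,\ \tau KB)\le s\,g(\tau)-\eta.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf M=\sum_ia_i^2\opt_i$, so that $\sum_ia_i^2\|\opt_i-\mathbf M\|^2=P$. For $0<f<1$, test \eqref{eta} with $\psi_i=a_iG_{\mathbf M+f(\opt_i-\mathbf M)}$. By \eqref{G1} and the tangent inequality $e^{-x}\ge g(\tau)-\tau x$,
\[
\eta\ge\eta_3\ge\sum_{i<j}a_ia_je^{-\ell f^2D_{ij}/4}-\frac P\delta(1-f)^2>s\,g(\tau)-\tau K\ell f^2-\frac P\delta(1-f)^2.
\]
The last inequality is strict because $D_1\ne D_{12}$. The optimal $f$ gives
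\[
\big(s\,g(\tau)-\eta\big)\Big(\frac\delta P+\frac1{\tau K\ell}\Big)<1.\qedhere
\]
\end{proof}

\begin{lemma}[Choice of the weights]\label{l:a}
Each of the following can be achieved by a suitable vector $a$:
\begin{enumerate}
\item[(I)] $s=1$, $P\le1$ and $K\le3/4$;
\item[(II)] $s\ge0.932$, $P\le0.776$ and $K\le0.648$;
\item[(III)] $s$ is any prescribed number in $(0,4/5]$, $\ P\le\dfrac{s^2}{1+0.3s}$ and $K\le\dfrac s2\Big(1+\dfrac s4\Big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (I), take $a_i=1/\sqrt3$. For (II), take $a$ proportional to $(1+w_1,1+w_2,2+m)$. Then $(a_1a_3,a_2a_3,a_1a_2)=\frac s4(1+w_1,1+w_2,1)$, and
\[
s=\frac{8+4m}{9+2m+m^2}\in\Big[\frac{55}{59},\frac{16}{17}\Big],\qquad P=\frac{s^2}{16}\Big(9+\frac1m\Big)\le\frac{7s^2}8,\qquad K=\frac s{16}\Big(6+\frac1m\Big)\le\frac{11s}{16}.
\]

For (III), take $a$ proportional to $(yw_1,yw_2,m)$, with $0<y\le1/4$. Then $(a_1a_3,a_2a_3,a_1a_2)=\frac s{1+y}(w_1,w_2,y)$. With $Q:=m+y^2/m-2y^2$, we have
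\[
s=\frac{y(1+y)}Q,\qquad P=s^2\frac{1+4y^2}{(1+y)^2},\qquad K=\frac s2\Big(1+\frac y{1+y}\Big).
\]
The bound on $K$ is equivalent to $4Q\le(1+y)^2$. By convexity in $m$, it suffices to check this for $m=1/4$ and $m=1/5$. It then reads $7y^2\le2y$ and $11y^2\le2y+1/5$, and both hold for $y\le1/4$. In particular $s\ge4/5$ when $y=1/4$, so that $s$ takes every value in $(0,4/5]$.

The bound on $P$ is equivalent to
\[
(2-3y)Q-0.3(1+y)(1+4y^2)\ge0.
\]
If $y\le1/5$, then $Q\ge1/5+3y^2$, and the left-hand side is at least
\[
0.1-0.9y+4.8y^2-10.2y^3\ge0.1-0.9y+2.76y^2>0.
\]
If $1/5\le y\le1/4$, we use $Q\ge2y(1-y)$, and it is at least $(1-4y)(2.5y-0.3-1.2y^2)\ge0$.
\end{proof}

For small $\eta$ we need one more estimate, obtained with two Gaussians in each of the first two hosts.

\begin{lemma}[Small values of $\eta$]\label{l:small}
If $\eta\le1/5$ and $\ell_0:=-\ln(2\eta^2)$, then the pair $(1-\eta,\ \ell_0-1/4)$ is admissible.
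\end{lemma}

\begin{proof}
Translate the origin to $\opt_3$. Then $\opt_1\cdot\opt_2=(D_1+D_2-4)/2\ge0$. Let $\Gamma_\z:=e^{\|\z\|^2/(2\omega)}G_\z$, so that $\langle\Gamma_\z,\Gamma_{\z'}\rangle=e^{\z\cdot\z'/\omega}$. Set
\[
\theta:=\frac\omega4=\frac1{2\ell},\qquad\varepsilon_j:=e^{-\ell D_j/2},\qquad q:=\frac{\varepsilon_1+\varepsilon_2}{4\eta^2},
\]
and, for $\xi\ge0$,
\[
\psi_3=\Gamma_{\mathbf0},\qquad\psi_j=\xi w_j\Gamma_{\theta\opt_j}+\frac{\varepsilon_j}{2\eta}\Gamma_{\opt_j}\quad(j=1,2).
\]
By \eqref{G1}, with the sums on the right running over $j=1,2$,
\begin{align*}
\sum_{i<k}\langle\psi_i,\psi_k\rangle&\ge\xi+2\eta q+m\xi^2+\frac\xi{2\eta}\sum_j\varepsilon_j(1-w_j),\\
\sum_i\langle\psi_i,\psi_i\rangle&=1+q+\xi^2\sum_jw_j^2e^{\theta D_j/4}+\frac\xi\eta\sum_j\varepsilon_jw_je^{D_j/4},\\
\sum_i\langle\psi_i,h_i\psi_i\rangle&=\xi^2(1-\theta)^2\sum_jw_je^{\theta D_j/4}.
\end{align*}
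Hence \eqref{eta} and \eqref{contra} give
\begin{multline}\label{quad}
\xi\Big(1+\sum_j\frac{\varepsilon_j}{2\eta}\big(1-w_j-2\eta w_je^{D_j/4}\big)\Big)+\xi^2\Big(m-\eta\sum_jw_j^2e^{\theta D_j/4}\Big)\\
\le\eta(1-q)+\frac{\xi^2}\delta(1-\theta)^2\sum_jw_je^{\theta D_j/4}.
\end{multline}
Taking $\xi=0$ shows that $q\le1$.

We next bound $q$ from below. Since $(D_1-1)(D_2-1)=1$, the numbers $D_1,D_2$ are of the form $1+\sqrt{1+y^2}\pm y$ with $y\ge0$. Integrating $\tanh y\ge y/\sqrt{1+y^2}$ gives $\ln\cosh y\ge\sqrt{1+y^2}-1$, that is, $e^{-D_1}+e^{-D_2}\ge2e^{-2}$. As $2e^{-2}>4\eta^2$ and $q\le1$, this forces $\ell>2$. The convexity of $x\mapsto x^{\ell/2}$ then gives $\varepsilon_1+\varepsilon_2\ge2e^{-\ell}$. Therefore
\[
e^{-X}\le q\le1,\qquad\text{where }X:=\ell-\ell_0.
\]
In particular $X\ge0$, $\ell\ge\ln12.5>2.5$ and $\theta<1/5$.

We can now estimate the coefficients in \eqref{quad}. The function $1-w-0.4\,we^{1/(4w)}$ is decreasing for $w\ge1/4$, and exceeds $-0.135$ at $w=0.724$. Since $\sum_j\varepsilon_j/(2\eta)\le0.4\,q$, the coefficient of $\xi$ is at least $1-q/18$. The coefficient of $\xi^2$ on the left is at least $\frac15(1-\frac35e^{1/5})>0$. Finally, by convexity and $D_j\le4$,
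\[
(1-\theta)^2\sum_jw_je^{\theta D_j/4}\le(1-\theta)^2\,\frac{1+e^\theta}2\le(1-\theta)\Big(1-\frac\theta2\Big)\le1-\frac{0.7}\ell.
\]
Optimising in $\xi$, we obtain
\[
\ell\delta\le4\eta(\ell-0.7)\frac{1-q}{(1-q/18)^2}\le4\eta(\ell-0.7)\frac{1-q}{1-q/9}\le4\eta(\ell_0-0.7+X)\frac{9(e^X-1)}{9e^X-1}.
\]
The function $\eta\mapsto4\eta(1-\eta)(\ell_0-0.7)$ is concave in $(0,1/5]$, and its derivative at $0.14$ is positive. At $0.15$, its value is less than $1.225$ and its derivative lies in $(-0.1,0)$. It is thus bounded by $1.23$, and
\[
(1-\eta)\ell\delta\le(1.23+0.64X)\frac{9(e^X-1)}{9e^X-1}.
\]

The lemma asserts that $(1-\eta)\ell\delta<X+1/4$. After clearing denominators, it remains to check that
\[
\phi(X):=(8.82-3.24X)e^X<10.82+4.76X\qquad\text{for all }X\ge0.
\]
This is clear for $X\ge3$. The function $\phi$ is convex in $[0,13/18]$ and concave afterwards. Its tangent at $4/3$ is $e^{4/3}(2.82+1.26X)$, which lies above $\phi$ at $0$, and hence in $[0,+\infty)$. For $X\le3$ we get $\phi(X)\le3.8\,(2.82+1.26X)<10.82+4.76X$.
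\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(i)}\label{ss:i}

\noindent\emph{Step 1: reduction to \eqref{arc}.}
Let $\opt_3\in\Lambda_-$. By Proposition~\ref{p:dist}, we may take $n=2$, and moving $\opt_3$ perpendicularly away from the line $(\opt_1\opt_2)$ does not decrease $\lambda_3$. We do so until one of the two inequalities defining $\Lambda_-$ becomes an equality.

If we still have $1/D_1+1/D_2>1$, we slide $\opt_3$ along the circle $D_1+D_2=5$ towards the point where $D_1=D_2=5/2$, and stop when $1/D_1+1/D_2=1$. The new pair of squared distances is a convex combination of the old pair $(D_1,D_2)$ and of $(D_2,D_1)$. By symmetry and concavity, $\lambda_3$ has not decreased.

It is therefore enough to treat the case \eqref{arc}. We assume \eqref{contra} and derive a contradiction for each value of $\eta\in(0,1)$.

\medskip\noindent\emph{Step 2: $5/8\le\eta<1$.}
Let $k=\frac43(1-\eta)\le\frac12$. Lemma~\ref{l:adm}, with (I) and $\tau=1$, shows that $(1-\eta,k)$ is admissible. Since $k(1-k/2)\ge1-\eta$,
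\[
\cosh kz-z\sinh kz=1-\sum_{j\ge1}\frac{k^{2j-1}}{(2j-1)!}\Big(1-\frac k{2j}\Big)z^{2j}\le1-(1-\eta)z^2.
\]
For $v=kz$, this gives $\Rc[v]\le1-\eta$ and, at $z=1$, $v(1)\ge L$. This contradicts Lemma~\ref{l:ric}.

\medskip\noindent\emph{Step 3: $3/10\le\eta\le5/8$.}
Both components of the pair $(A,B)$ in \eqref{pairL} are convex functions of $\eta\in(0,1)$. For fixed $a$ and $\tau$, it therefore suffices to check \eqref{test} at the endpoints of an interval. The table below does so for $[0.5,0.625]$ and $[0.3,0.5]$. We use (III) with $s=4/5$, so that $P\le16/31$ and $K\le12/25$.
\[
\begin{array}{cc|c|cc|cc|c}
a&\tau&\eta&A\le&B\le&PA\le&\tau KB\le&s\,g(\tau)-\eta\ge\\\hline
\text{(II)}&0.95&0.625&0.391&0.471&0.304&0.290&0.305\\
&&0.5&0.549&0.694&0.427&0.428&0.430\\\hline
\text{(III)}&0.83&0.5&0.549&0.694&0.284&0.277&0.287\\
&&0.3&0.939&1.204&0.485&0.480&0.487
\end{array}
\]
Thus \eqref{pairL} is admissible, which contradicts Lemma~\ref{l:obs}(a).

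\medskip\noindent\emph{Step 4: $1/5\le\eta\le3/10$.}
We take $c=0.3$ in \eqref{pairs}. For $(A_1,B_1)$, use (III) with $s=5\eta/2$ and $\tau=4/5$. Then $s\,g(\tau)-\eta\ge1.446\,\eta$, whereas
\[
PA_1\le\frac{25}{16}\,\frac{1+0.3\eta}{1+0.75\eta}\,\eta\le1.441\,\eta,\qquad\tau KB_1\le\Big(1+\frac{5\eta}8\Big)\Big(\frac12+\frac{0.15}\eta\Big)\eta\le1.407\,\eta.
\]
In both cases the factor multiplying $\eta$ is largest at $\eta=1/5$. Hence $(A_1,B_1)$ is admissible.

The function $\kappa\mapsto\kappa\,\gamma(c/\kappa)$ is convex, because $\gamma$ is. So $A_0$ and $B_0$ are convex in $\eta$, and we can again check \eqref{test} at endpoints. We use (III) with $s=4/5$, and the bounds $\gamma(3/4)<0.56$, $\gamma(3/5)<0.95$ and $\gamma(1/2)<1.26$.
\[
\begin{array}{c|c|cc|cc|c}
\tau&\eta&A_0&B_0\le&PA_0\le&\tau KB_0\le&s\,g(\tau)-\eta\ge\\\hline
0.48&0.3&0.7&1.524&0.362&0.352&0.365\\
&0.25&0.75&1.775&0.388&0.409&0.415\\\hline
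0.44&0.25&0.75&1.775&0.388&0.375&0.390\\
&0.2&0.8&2.056&0.413&0.435&0.440
\end{array}
\]
Thus $(A_0,B_0)$ is admissible too, which contradicts Lemma~\ref{l:obs}(b).

\medskip\noindent\emph{Step 5: $0<\eta\le1/5$.}
We take $c=\eta(1+2\eta)$ in \eqref{pairs}, so that $B_1=1+\eta$. Use (III) with $s=2\eta/(1-\eta)$ and $\tau=1-\eta$. Since $g(1-\eta)\ge1-\frac{\eta^2}{2(1-\eta)}$, we have
\[
s\,g(\tau)-\eta\ge\frac{\eta(1-2\eta^2)}{(1-\eta)^2},\qquad PA_1\le\frac{\eta(1+\eta^2+2\eta^3)}{(1-\eta)(1-0.4\eta)},\qquad\tau KB_1\le\frac{\eta(1-\eta/2)(1+\eta)}{1-\eta}.
\]
Condition \eqref{test} thus follows from $3-15\eta-\eta^2+10\eta^3\ge0$ and $1-2\eta-\eta^2\ge0$. Both polynomials are decreasing in $[0,1/5]$ and positive at $1/5$. Hence $(A_1,B_1)$ is admissible.

By Lemmas~\ref{l:obs}(b) and~\ref{l:small}, we reach a contradiction once we show that $B_0\le\ell_0-1/4$. The function $\gamma\mapsto\ln\frac{e^\gamma-1}\gamma=\ln\int_0^1e^{\gamma t}\md t$ is convex. At $\gamma=3.6$, its value exceeds $2.291$ and its derivative lies in $(0.75,0.7504)$. The tangent at this point gives
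\[
\gamma(\chi)\le0.55-\tfrac43\ln\chi\qquad\text{for all }\chi\in(0,1).
\]
Consequently $B_0-\ell_0\le C(\eta)+\frac23\ln\eta$, where
\[
C(\eta):=1+\ln2+\eta+2\eta^2+(1-2\eta)\Big(0.55+\frac43\ln\frac{1-2\eta}{1+2\eta}\Big)+\frac83\eta\ln\eta.
\]
The function $C$ is convex, since $(x,y)\mapsto x\ln(x/y)$ is. Moreover $C(0^+)<2.244$, $C(0.1)<1.207$ and $C(0.2)<0.767$. It follows that
\[
C(\eta)\le\max(2.244-10.37\eta,\ 1.647-4.4\eta)\qquad\text{in }(0,1/5].
\]
The maximum over $\eta>0$ of $p-p'\eta+\frac23\ln\eta$ is $p-\frac23-\frac23\ln\frac{3p'}2$. For these two affine functions, it is less than $-0.252$ and $-0.277$ respectively. Hence $B_0<\ell_0-1/4$, and the proof of (i) is complete.\qed

\subsection{Proofs of Theorem~\ref{t:main}(ii)--(iii) and Corollary~\ref{c:shape}}\label{ss:rest}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
By \cite[Proposition~4.4]{AHPR}, $E_3>E_2$ when the three optima form an equilateral triangle in the plane. If $\opt_3\notin\Lambda_+$, every distance is at least as large as in that configuration. Proposition~\ref{p:dist} gives the result in every dimension.
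\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
Assume first that $\opt_3\in\Lambda_+$, say $D_1<4$. Testing \eqref{eta} with $(G_{\opt_1},0,G_{\opt_3})/\sqrt2$ gives $\eta_3\ge\frac12e^{-\ell D_1/4}$ for every $\delta$. Fix $\ell$ so large that this exceeds $e^{-\ell}$. Since $\eta_2\to e^{-\ell}$ as $\delta\to0$ \cite[Proposition~4.3]{AHPR}, we have $\lambda_3<\lambda_2$ for small $\delta$.

Assume now that $\opt_3\notin\Lambda_-$. As $\delta\to+\infty$, one has $E_2\to1$ and $E_3\to(4+D_1+D_2)/9$ \cite[Proposition~3.4]{AHPR}. If $D_1+D_2>5$, we thus get $\lambda_3>\lambda_2$ for large $\delta$.

There remains the case where $D_1+D_2\le5$ and $1/D_1+1/D_2<1$. Then $1/D_j+1/(5-D_j)<1$, so that $D_j>(5-\sqrt5)/2>4/3$. Hence
\[
M:=\max_k\sum_{i\ne k}\frac1{D_{ik}}<1.
\]
For every unit vector $a$ and every $\x$, we have $\sum_ia_i^2\|\x-\opt_i\|^2\ge\sum_{i<j}D_{ij}a_i^2a_j^2$. Dropping the nonnegative term $-\frac{\omega^2}4\Delta$ of $h_i$ in \eqref{eta}, we deduce that
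\[
\delta\eta_3\le\frac{n\omega}2+\max_{\|a\|=1,\ a\ge0}\ \sum_{i<j}\big(\delta a_ia_j-D_{ij}a_i^2a_j^2\big).
\]
Each term of the sum is at most $\delta^2/(4D_{ij})$, and the maximum is nonnegative. At a maximiser, all the products $a_ia_j$ are therefore $O(\delta)$ as $\delta\to0$. The largest component is at least $1/\sqrt3$, so the other two are $O(\delta)$, and the term involving both of them is $O(\delta^3)$. With $\omega=\delta^3$, we get
\[
\delta\eta_3\le M\delta^2/4+O(\delta^3).
\]
For two hosts and $\delta\le2$, take $\psi_i=a_iG_\z$, where $a_1^2+a_2^2=1$, $a_1a_2=\delta/4$ and $\z=a_1^2\opt_1+a_2^2\opt_2$. This gives $\delta\eta_2\ge2\delta a_1a_2-4a_1^2a_2^2=\delta^2/4$. Therefore $\lambda_3>\lambda_2$ for small $\delta$ and $\omega=\delta^3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:shape}]
We first claim that, if $\lambda_3(\opt_3)\le\lambda_2$ and $\opt_3'$ is strictly farther than $\opt_3$ from both $\opt_1$ and $\opt_2$, then $\lambda_3(\opt_3')>\lambda_3(\opt_3)$. Let $e(t)$ be the value of $E_3$ for the optima $(\opt_1,0)$, $(\opt_2,0)$ and $(\opt_3,\sqrt t)$ in $\R^{n+1}$. By Proposition~\ref{p:dist}, $e$ is concave and nondecreasing in $[0,+\infty)$. By Theorem~\ref{t:main}(ii), $e(4)>E_2\ge e(0)$. Hence $e(t)>e(0)$ for all $t>0$. Since $E_3(\opt_3')\ge e(t)$ for small $t>0$, the claim follows.

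Fix a unit vector $\mathbf e$. By Theorem~\ref{t:main}, the continuous function $r\mapsto\lambda_3(r\mathbf e)-\lambda_2$ is negative for $0\le r\le1$ and positive for $r\ge3$. For $r\ge1$, both distances $\|r\mathbf e-\opt_j\|$ are strictly increasing. By the claim, this function has exactly one zero $R(\mathbf e)$. The continuity of $R$ follows from this uniqueness and the continuity of $\lambda_3$.

Finally, if $\opt_3'\notin[\opt_1,\opt_2]$, its projection on this segment belongs to $\Lambda$ and is strictly closer to both $\opt_1$ and $\opt_2$. By the claim, $\opt_3'$ is not a minimiser.
\end{proof}

\begin{thebibliography}{9}
\bibitem{AHPR} M.~Alfaro, F.~Hamel, F.~Patout and L.~Roques, Adaptation in a heterogeneous environment II: To be three or not to be, arXiv:2210.01681 (2022).
\bibitem{Fey} R.~P.~Feynman, Slow electrons in a polar crystal, \emph{Phys. Rev.} 97 (1955), 660--665.
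\bibitem{HLR} F.~Hamel, F.~Lavigne and L.~Roques, Adaptation in a heterogeneous environment I: Persistence versus extinction, \emph{J. Math. Biol.} 83 (2021); arXiv:2005.09869.
\bibitem{HH} M.~Hirokawa and F.~Hiroshima, Absence of energy level crossing for the ground state energy of the Rabi model, arXiv:1207.4020 (2012).
\bibitem{SH} R.~Silbey and R.~A.~Harris, Variational calculation of the dynamics of a two level system interacting with a bath, \emph{J. Chem. Phys.} 80 (1984), 2615--2617.
\bibitem{XZBL} Q.~Xie, H.~Zhong, M.~T.~Batchelor and C.~Lee, The quantum Rabi model: solution and dynamics, \emph{J. Phys. A} 50 (2017), 113001; arXiv:1609.00434.
\end{thebibliography}

\end{document}
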